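\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1:}\ }

\begin{document}
\title{The exact price of an unknown parameter\\ in locally optimal design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally optimal designs for nonlinear models, such as dose response curves with common parameters, depend on the parameter which the experiment is meant to estimate. Sequential rules are known to reach efficiency one in the limit, but this does not say how many observations are wasted on the way.

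This paper determines that number. We consider a general smooth regression model on a compact design space and Kiefer's $\Phi_p$-criteria. For almost every parameter $\theta$ near which the optimal information matrix is smooth, every asymptotically efficient sequential rule loses at least $(\kappa(\theta)+o(1))\log n$ of its first $n$ observations, where $\kappa$ is explicit. A plug-in rule attains this bound. If the sample size grows by a factor $q$ between interim analyses, the exact price is multiplied by $(q-1)/\log q$. Under an identifiability condition the same constant gives the second-order term of the smallest attainable mean squared error. For the Emax model and $D$-optimality, $\kappa=9\sigma^2/\Delta^2$, where $\Delta$ is the effect of the highest dose.
\end{abstract}

\section{Introduction}\label{sec1}

A Phase II dose-finding trial has to estimate one or several dose response curves from a limited number of patients, and its precision depends strongly on the doses used. A typical model for $J$ treatment groups, for example weekly and monthly administration, is the Emax model
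\begin{equation}\label{emax}
\alpha+\beta_i\frac{d}{\tau_i+d},\qquad 0\le d\le D_i,\quad i=1,\ldots,J,
\end{equation}
with a common placebo effect $\alpha$ and possibly a common scale $\beta_i=\beta$. Feller et al.\ (2016) derived locally $D$-optimal designs for such models. As usual in nonlinear regression [see Chernoff (1953)], the optimal doses depend on the unknown parameters. A design fixed in advance wastes a fixed proportion of the patients whenever it is not optimal for the true parameter. This applies also to the compound designs of that paper and to the Bayesian designs of Schorning and Konstantinou (2017).

The classical remedy is to alternate between estimation and design [see Box and Hunter (1965), Ford and Silvey (1980)]. Many rules of this kind have efficiency tending to one [see Chaudhuri and Mykland (1993), Hu (1998), Pronzato (2010), Freise et al.\ (2021a,b, 2023), Li and Zhao (2024)]. Such results do not distinguish a rule which wastes ten of $n$ patients from one which wastes $n^{0.9}$. The basic question therefore remains: how many observations does it cost not to know the parameter?

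Finer results are available in special situations. Two-stage designs have been studied by Dette et al.\ (2013) and Pronzato and P\'azman (2013, Section 8.5); balancing the two stages leads to a loss of order $\sqrt n$. For allocation among finitely many arms there are bounds on the order of the regret [see Berthet and Perchet (2017), Fontaine et al.\ (2021), Li and Simchi-Levi (2026)]. The closest results with exact constants concern other objectives. These are the logarithmic cost of steering a response to a target value [Lai and Robbins (1979), Lai (1986)] and the lower bound of Rissanen (1986) for coding and prediction, which holds for almost every parameter. We are not aware of a sharp result for the efficiency of a design in a general nonlinear model.

We show that the price is
\begin{equation}\label{price}
\frac{q-1}{\log q}\,\kappa(\theta)\,\log n+o(\log n)
\end{equation}
observations. Here $q$ is the ratio of the sample sizes at consecutive interim analyses, and the first factor equals one for fully sequential rules. The constant $\kappa(\theta)$ is obtained by differentiating the sensitivity function of the equivalence theorem twice with respect to the parameter. The design space may have any dimension, and the optimal design need not be unique or minimally supported.

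Section \ref{sec2} introduces the model. The lower bound is given in Section \ref{sec3}. Section \ref{sec4} shows that it is attained and that it governs the actual risk of estimators. In Section \ref{sec5} we compute $\kappa$ for Emax curves with common parameters. The general theory concerns rules which do not use the final sample size. For Emax curves with a common location parameter we also find the exact price when this size is known in advance. All proofs are given in Section \ref{sec6}.

\section{Models and sequential rules}\label{sec2}

Let the design space $\X$ be a compact metric space and let $\Theta\subset\R^m$ be compact. We observe
\begin{equation}\label{model}
Y_k=\eta(X_k,\theta)+\eps_k,\qquad k=1,2,\ldots,
\end{equation}
where the $\eps_k$ are independent standard normal variables. Several treatment groups are covered by taking for $\X$ the disjoint union of their dose ranges and dividing each response by the known standard deviation of its group.

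We assume that $\eta(x,\cdot)$ is three times differentiable in a neighborhood of $\Theta$, and that $\eta$ and these derivatives are continuous in $(x,\theta)$. Let $h(x,\theta)=\nabla_\theta\eta(x,\theta)$. We also assume that the parameter can be estimated at all, that is, the map $\theta\mapsto\eta(\cdot,\theta)$ is injective on $\Theta$, and the vectors $h(x,\theta)$, $x\in\X$, span $\R^m$ for each $\theta\in\Theta$.

A design $\xi$ is a probability measure on $\X$, and its information matrix is
$$M(\xi,\theta)=\int h(x,\theta)h^T(x,\theta)\,\xi(dx).$$
We fix one of the criteria of Kiefer (1974),
$$\phi(M)=\big(\tfrac1m\tr M^{-p}\big)^{-1/p}\quad(0<p<\infty),\qquad \phi(M)=(\det M)^{1/m}\quad(p=0),$$
with $\phi(M)=0$ for singular $M$. Let $\Xi_\theta$ be the set of locally optimal designs, that is, of maximizers of $\phi(M(\cdot,\theta))$. They all have the same positive definite information matrix $M_\theta$, which is continuous in $\theta$. The efficiency of a design is $\Eff(\xi,\theta)=\phi(M(\xi,\theta))/\phi(M_\theta)$. Define
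\begin{equation}\label{gap}
N_\theta=\frac{M_\theta^{-p-1}}{\tr M_\theta^{-p}},\qquad g(x,\theta)=1-h^T(x,\theta)N_\theta h(x,\theta).
\end{equation}
By the equivalence theorem we have $0\le g\le1$, and $g(\cdot,\theta)$ vanishes on the support of every $\xi\in\Xi_\theta$.

Interim analyses take place after $t_1<t_2<\ldots$ observations, where the $t_l$ are fixed and
$$t_{l+1}/t_l\to q\in[1,\infty).$$
We put $\gamma=(q-1)/\log q$ for $q>1$ and $\gamma=1$ for $q=1$. The choice $t_l=l$ gives fully sequential sampling. Let $t(k)$ be the last interim time before $k$, with $t(k)=0$ for $k\le t_1$. A {\it rule} chooses each $X_k$ as a measurable function of $Y_1,\ldots,Y_{t(k)}$ and of an auxiliary random variable $U$, which is independent of the errors. The observations between two consecutive interim times form a {\it stage}.

Let $\xi_n$ be the empirical distribution of $X_1,\ldots,X_n$. The {\it loss} of the rule is
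\begin{equation}\label{loss}
\ell_n=n\{1-\Eff(\xi_n,\theta)\}.
\end{equation}
Thus the first $n$ observations carry as much information as $n-\ell_n$ observations from the locally optimal design. This is a deficiency in the sense of Hodges and Lehmann (1970).

The linear function $M\mapsto\tr(N_\theta M)$ is the tangent at $M_\theta$ to the concave function $\phi/\phi(M_\theta)$, which is smooth near $M_\theta$. With $R_n=\sum_{k\le n}g(X_k,\theta)$ we therefore have
\begin{equation}\label{decomp}
0\le \ell_n-R_n\le Cn\,|M(\xi_n,\theta)-M_\theta|^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm and $C$ depends only on the model and the criterion.

\section{A lower bound for all sequential rules}\label{sec3}

We call $\theta$ {\it regular} if it is an interior point of $\Theta$ and the map $\theta'\mapsto M_{\theta'}$ is twice continuously differentiable near $\theta$. The regular points form an open set $\Theta_0$. In the commonly used models almost every point is regular (see Corollary \ref{kor}). For $\theta\in\Theta_0$ define
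\begin{equation}\label{kappa}
H(x,\theta)=\nabla^2_\theta\, g(x,\theta),\qquad
\kappa(\theta)=\min_{\xi\in\Xi_\theta}\ \frac12\int\tr\big(M_\theta^{-1}H(x,\theta)\big)\,\xi(dx).
\end{equation}
If $x$ is a support point of an optimal design, then $g(x,\cdot)$ has a minimum at $\theta$. Hence $\kappa(\theta)\ge0$.

\begin{satz}\label{lower}
For every rule and Lebesgue almost every regular $\theta$, we have
$$\liminf_{n\to\infty}\frac{\ell_n}{\log n}\ \ge\ \liminf_{n\to\infty}\frac{R_n}{\log n}\ \ge\ \gamma\,\kappa(\theta)$$
$P_\theta$-almost surely on the event $\{\Eff(\xi_n,\theta)\to1\}$. In particular, $\limsup_n\ell_n/\log n\ge\gamma\kappa(\theta)$ holds $P_\theta$-almost surely.
\end{satz}

The exceptional null set cannot be avoided, because a rule which ignores the data may happen to use the right design. By Fatou's lemma the bound carries over to $\E_\theta\ell_n$ whenever $\Eff(\xi_n,\theta)\to1$ almost surely.

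The constant has a simple meaning for a model which is smooth in the dose. Suppose that the optimal design is unique, with weights $w_j$ at doses $x_j(\theta)$. Suppose also that each $x_j$ is either a fixed boundary point or an interior point depending smoothly on $\theta$. In the first case $H(x_j,\theta)=0$. In the second case both $\partial_xg$ and $\nabla_\theta g$ vanish at $(x_j(\theta),\theta)$, and differentiating these identities gives
$$
\kappa(\theta)=\frac12\sum_{x_j\ {\rm interior}} w_j\ \partial_x^2g(x_j,\theta)\ \nabla x_j^TM_\theta^{-1}\nabla x_j .
$$
Each dose thus contributes in proportion to its weight, the curvature of the sensitivity function, and the asymptotic variance with which the dose can be estimated. Uncertainty about the optimal weights costs nothing at this order.

\section{Rules which attain the bound}\label{sec4}

A {\it selection} is a Borel map $\theta\mapsto\xi^\star_\theta\in\Xi_\theta$. We call it {\it economical at} $\theta$ if $\theta$ is regular, the map is weakly continuous at $\theta$, and $\xi_\theta^\star$ attains the minimum in \eqref{kappa}. If the optimal design at a regular point is unique, every selection is economical there.

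A {\it plug-in rule} draws $X_k$ at random from the design $\xi^\star_{\hat\theta_{t(k)}}$, where $\hat\theta_n$ is a least squares estimator based on the first $n$ observations. Rules of this type are classical; our concern is their second-order optimality.

\subsection{The general case}

To guarantee consistency we add a few pilot observations. There are points $z_1,\ldots,z_r\in\X$ whose mean responses determine $\theta$ (see Section \ref{prelim}). Reserve a deterministic set of indices, containing $1,\ldots,t_1$, at which these points are used in cyclic order. Let $f_n$ be the number of cycles completed at time $n$, and choose the set such that $f_n\to\infty$ and $f_n=o(\log n)$. Let $\bar Y_{i,n}$ be the mean response at $z_i$ in these cycles. We let $\hat\theta_n$ minimize the residual sum of squares of all $n$ observations over
$$\Theta_n=\big\{\theta'\in\Theta:\ |\bar Y_{i,n}-\eta(z_i,\theta')|\le f_n^{-1/3},\ i=1,\ldots,r\big\},$$
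or over $\Theta$ if $f_n=0$ or this set is empty.

\begin{satz}\label{upper}
If the selection is economical at $\theta$, then the plug-in rule with pilot observations satisfies
$$\frac{\ell_n}{\log n}\ \longrightarrow\ \gamma\,\kappa(\theta)\qquad P_\theta\mbox{-almost surely.}$$
\end{satz}

We call the model {\it definable} if $\X$ is a subset of a Euclidean space and $\X$, $\Theta$ and $\eta$ are definable in the structure $\R_{\rm an,exp}$ [see van den Dries and Miller (1996)]. This holds whenever they are described by finitely many equations and inequalities involving polynomials, $\exp$, $\log$ and analytic functions restricted to compact boxes.

\begin{kor}\label{kor}
In a definable model almost every $\theta\in\Theta$ is regular, and there is a selection which is economical almost everywhere. Consequently one rule has loss \eqref{price} for almost every $\theta$, and no rule has a smaller value of $\limsup_n\ell_n/\log n$ with positive probability on a set of parameters of positive measure.
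\end{kor}

For example, if the sample size is doubled between interim analyses, the price exceeds that of fully sequential sampling by the factor $1/\log2\approx1.44$.

\subsection{The expected loss}

Pilot observations are unnecessary if each optimal design identifies its own parameter, that is,
\begin{equation}\label{ident}
\int\{\eta(x,\theta')-\eta(x,\theta)\}^2\,\xi(dx)>0\qquad\mbox{for all }\theta'\ne\theta\mbox{ in }\Theta\mbox{ and all }\xi\in\Xi_\theta .
\end{equation}
Hu (1998) used a condition of this kind to prove consistency of Bayes estimators. The {\it pure} plug-in rule has an arbitrary fixed first stage, takes no pilot observations, and uses the least squares estimator over $\Theta$.

\begin{satz}\label{mean}
Assume \eqref{ident} and use the pure plug-in rule. If the selection is economical at $\theta$, then $\ell_n/\log n\to\gamma\kappa(\theta)$ almost surely, and
$$\E_\theta\,\ell_n=\gamma\,\kappa(\theta)\log n+o(\log n).$$
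If $\X$ is finite, then $\E_\theta\ell_n$ is bounded for every regular $\theta$.
\end{satz}

If \eqref{ident} fails, rare confusions between distant parameters may add a term of the type found by Lai and Robbins (1985) to the expected loss. We do not determine such a term. The almost sure price in Theorems \ref{lower} and \ref{upper} is not affected.

\subsection{The risk of estimators}

The inverse information matrix describes the precision of an estimator only to first order. It is therefore not obvious that a logarithmic loss is visible in the mean squared error. Let $Q_\theta=M_\theta N_\theta M_\theta$ and consider the loss function
$$L(\tilde\theta,\theta)=(\tilde\theta-\theta)^TQ_\theta(\tilde\theta-\theta).$$
For $A$-optimality $(p=1)$ this is $|\tilde\theta-\theta|^2/\tr M_\theta^{-1}$, and for $D$-optimality $Q_\theta=M_\theta/m$. The Cram\'er--Rao bound for this loss under the locally optimal design is $1/n$.

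\begin{satz}\label{risk}
Let $\pi$ be a probability density with compact support in $\Theta_0$ such that $\sqrt\pi$ is continuously differentiable. Consider any rule with $\Eff(\xi_n,\theta)\to1$ almost surely for almost every $\theta\in\Theta_0$, and any estimators $\tilde\theta_n$ based on the first $n$ observations. Then
$$\int\E_\theta L(\tilde\theta_n,\theta)\,\pi(\theta)d\theta\ \ge\ \frac1n+\Big(\gamma\int\kappa(\theta)\pi(\theta)d\theta+o(1)\Big)\frac{\log n}{n^2}.$$
If \eqref{ident} holds and the selection is economical almost everywhere in $\Theta_0$, then the pure plug-in rule with the least squares estimator gives equality for every such $\pi$.
\end{satz}

\section{Application to dose response curves with common parameters}\label{sec5}

We now consider $D$-optimality in the models of Feller et al.\ (2016). The mean response in group $i$ is
\begin{equation}\label{dose}
\alpha+\beta_if(d/\tau_i),\quad d\in[0,D_i],\qquad f(y)=\frac y{1+y},\quad\log(1+y)\quad\mbox{or}\quad e^y-1,
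\end{equation}
and the variance is $\sigma_i^2$, where $\sigma_1=\min_i\sigma_i$. Either the $\beta_i$ are free (common location) or they coincide (common location and scale). Let $\Theta$ be a compact box on which $\beta_i\ne0$ and $\tau_i>0$.

\begin{lem}\label{lemI}
For any number of groups and any variances, all six models \eqref{dose} are definable and satisfy the assumptions of Section \ref{sec2} and condition \eqref{ident}.
\end{lem}

Hence, for almost every parameter, it is second-order optimal simply to randomize each patient according to the currently estimated locally $D$-optimal design. For the Emax model the price is explicit. Let
$$\Delta_i=\frac{\beta_iD_i}{\tau_i+D_i},\qquad r_i=\frac{\sigma_1^2}{\sigma_i^2},\qquad x_i^\star=\frac{\tau_iD_i}{D_i+2\tau_i},$$
so that $\Delta_i$ is the effect of the highest dose in group $i$ over placebo.

\begin{satz}\label{emaxthm}
Consider the Emax model \eqref{emax} and an interior point $\theta$ of $\Theta$.
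\begin{itemize}
\item[(1)] With a common location parameter,
$$\kappa(\theta)=\sum_{i=1}^J\frac{(7-r_i)(5+r_i)}4\,\frac{\sigma_i^2}{\Delta_i^2}.$$
For equal variances this is $9\sigma^2\sum_i\Delta_i^{-2}$.
\item[(2)] Let $J=2$, $\beta_1=\beta_2=\beta$ be a common parameter, $\sigma_1=\sigma_2=\sigma$ and $\tau_2<D_2$. Let $\xi$ have equal weights at $0,x_1^\star,D_1$ in the first group and at $\tau_2$ in the second. Suppose that $h^TM^{-1}(\xi,\theta)h<4$ at the dose $D_2$ of the second group. Then, with $\bar\tau=\tau_1/D_1$ and $B=2(1+\bar\tau)^2(1+12\bar\tau^2)$,
$$\kappa(\theta)=\frac{\sigma^2}{\beta^2}\Big\{9(1+\bar\tau)^2+\Big(2-\frac B4\Big)\big(4+B+4\bar\tau(1+2\bar\tau)\big)\Big\}.$$
\end{itemize}
\end{satz}

In case (1) the price depends on the $\mbox{ED}_{50}$ values and the dose ranges only through the effects $\Delta_i$. With equal variances and $\Delta_i=\sigma$, fully sequential sampling loses $9\log2\approx6.2$ patients per curve for each doubling of a large trial, on average over the doublings. The population fit in the clinical example of Feller et al.\ (2016) has $\tau_1=13.82$, $\tau_2=10.46$, $D_1=1000$ and $D_2=400$. It falls under case (2), with $\kappa\approx18.3\,\sigma^2/\beta^2$.

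Finally, suppose that the total sample size $n$ is known and the rule may depend on it. One can then treat all patients on placebo and on the highest doses first. The intermediate designs are inefficient, so Theorem \ref{lower} does not apply. The price nevertheless remains logarithmic, and for equal variances it falls by exactly one third.

\begin{satz}\label{fixed}
Consider the Emax model with a common location parameter and fully sequential rules which may depend on $n$. Let $\kappa_0(\theta)=\sum_i(7-r_i)\sigma_i^2/\Delta_i^2$. For every interior point $\theta$,
$$\lim_{\delta\to0}\ \liminf_{n\to\infty}\ \inf_{\rm rules}\ \sup_{|\theta'-\theta|\le\delta}\frac{\E_{\theta'}\ell_n}{\log n}\ \ge\ \kappa_0(\theta).$$
There are rules with $\E_\theta\ell_n\le(\kappa_0(\theta)+o(1))\log n$ uniformly on $\Theta$.
\end{satz}

We have not determined the corresponding constant for a known sample size in a general model.

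\section*{References}
{\small\parindent0pt\parskip3pt

Berthet, Q. and Perchet, V. (2017). Fast rates for bandit optimization with upper-confidence Frank-Wolfe. {\it Advances in Neural Information Processing Systems} 30.

Box, G. E. P. and Hunter, W. G. (1965). Sequential design of experiments for nonlinear models. {\it Proc. IBM Scientific Computing Symposium on Statistics}, 113--137.

Chaudhuri, P. and Mykland, P. A. (1993). Nonlinear experiments: optimal design and inference based on likelihood. {\it J. Amer. Statist. Assoc.} 88, 538--546.

Chernoff, H. (1953). Locally optimal designs for estimating parameters. {\it Ann. Math. Statist.} 24, 586--602.

Chung, K. L. (1954). On a stochastic approximation method. {\it Ann. Math. Statist.} 25, 463--483.

Dette, H., Bornkamp, B. and Bretz, F. (2013). On the efficiency of two-stage response-adaptive designs. {\it Stat. Med.} 32, 1646--1660.

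Feller, C., Schorning, K., Dette, H., Bermann, G. and Bornkamp, B. (2016). Optimal designs for dose response curves with common parameters. arXiv:1603.04500.

Fontaine, X., Perrault, P., Valko, M. and Perchet, V. (2021). Online A-optimal design and active linear regression. {\it Proc. 38th International Conference on Machine Learning}.

Ford, I. and Silvey, S. D. (1980). A sequentially constructed design for estimating a nonlinear parametric function. {\it Biometrika} 67, 381--388.

Freise, F., Gaffke, N. and Schwabe, R. (2021a). The adaptive Wynn algorithm in generalized linear models with univariate response. {\it Ann. Statist.} 49, 702--722.

Freise, F., Gaffke, N. and Schwabe, R. (2021b). Convergence of least squares estimators in the adaptive Wynn algorithm for some classes of nonlinear regression models. {\it Metrika} 84, 851--874.

Freise, F., Gaffke, N. and Schwabe, R. (2023). A $p$-step-ahead sequential adaptive algorithm for D-optimal nonlinear regression design. arXiv:2307.02086.

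Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\it Bernoulli} 1, 59--79.

Hodges, J. L. and Lehmann, E. L. (1970). Deficiency. {\it Ann. Math. Statist.} 41, 783--801.

Hu, I. (1998). On sequential designs in nonlinear problems. {\it Biometrika} 85, 496--503.

Kiefer, J. (1974). General equivalence theory for optimum designs (approximate theory). {\it Ann. Statist.} 2, 849--879.

Lacey, M. T. and Philipp, W. (1990). A note on the almost sure central limit theorem. {\it Statist. Probab. Lett.} 9, 201--205.

Lai, T. L. (1986). Asymptotically efficient adaptive control in stochastic regression models. {\it Adv. Appl. Math.} 7, 23--45.

Lai, T. L. and Robbins, H. (1979). Adaptive design and stochastic approximation. {\it Ann. Statist.} 7, 1196--1221.

Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. {\it Adv. Appl. Math.} 6, 4--22.

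Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Li, X. and Zhao, H. (2024). Globally-optimal greedy experiment selection for active sequential estimation. arXiv:2402.08602.

Pronzato, L. (2010). One-step ahead adaptive D-optimal design on a finite design space is asymptotically optimal. {\it Metrika} 71, 219--238.

Pronzato, L. and P\'azman, A. (2013). {\it Design of Experiments in Nonlinear Models}. Springer.

Rissanen, J. (1986). Stochastic complexity and modeling. {\it Ann. Statist.} 14, 1080--1100.

Schorning, K. and Konstantinou, M. (2017). Bayesian optimal designs for dose-response curves with common parameters. arXiv:1711.05704.

van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. {\it Duke Math. J.} 84, 497--540.

}

\section{Appendix: technical details}\label{sec6}

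\subsection{Preliminaries}\label{prelim}

The letters $c$ and $C$ denote positive constants which may change from line to line. Sums involving $t(k)$ run over $k>t_1$.

\medskip\noindent{\it Logarithmic averages.} With $\bar q=\sup_lt_{l+1}/t_l$ we have $k/\bar q\le t(k)<k$. Since $(t_{l+1}-t_l)/t_l\sim\gamma\log(t_{l+1}/t_l)$,
\begin{equation}\label{harm}
\sum_{k\le n}\frac1{t(k)}\sim\gamma\log n.
\end{equation}
The weights $1/t(k)$ are nonincreasing. Summation by parts therefore shows, for bounded $b_k$, that
\begin{equation}\label{cesaro}
\liminf_n\frac1n\sum_{k\le n}b_k\ge b\quad\Longrightarrow\quad\liminf_n\frac1{\log n}\sum_{k\le n}\frac{b_k}{t(k)}\ge\gamma b .
\end{equation}

\noindent{\it Martingales.} We use two standard facts.
\begin{itemize}
\item[(M1)] A martingale whose increments are conditionally sub-Gaussian with a fixed constant is $O(\sqrt{n\log\log n})$ almost surely, and its $L^a$-norm is $O(\sqrt n)$ for every $a<\infty$.
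\item[(M2)] A square integrable martingale whose $k$th increment has conditional variance $O(k^{-1}\log\log k)$ almost surely is $o(\log n)$ almost surely. This follows from the martingale convergence theorem and Kronecker's lemma.
\end{itemize}

\noindent{\it The likelihood.} Let the true parameter $\theta$ be an interior point. Put $h_k=h(X_k,\theta)$ and
$$I_n=\sum_{k\le n}h_kh_k^T,\quad S_n=\sum_{k\le n}\eps_kh_k,\quad W_n=\sum_{k\le n}\eps_k\nabla^2_\theta\eta(X_k,\theta),\quad A_n=\sum_{k\le n}(1+|\eps_k|).$$
Then (M1) applies to $S_n$ and $W_n$, and $P(A_n>2n)$ is exponentially small. Let $\Lambda_n(u)$ be the log-likelihood ratio of $\theta+u$ against $\theta$. If the segment from $\theta$ to $\theta+u$ lies in $\Theta$, Taylor's formula gives
\begin{eqnarray}
\Lambda_n(u)&=&u^TS_n-\tfrac12u^T(I_n-W_n)u+O(A_n|u|^3),\label{lik}\\
\nabla\Lambda_n(u)&=&S_n-(I_n-W_n)u+O(A_n|u|^2),\label{score}
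\end{eqnarray}
with constants depending only on the model.

\medskip\noindent{\it Pilot points.} Let $z_1,z_2,\ldots$ be dense in $\X$. Suppose that for each $r$ there are $\theta_r\ne\theta_r'$ with the same mean responses at $z_1,\ldots,z_r$. Pass to a subsequence along which $\theta_r$, $\theta_r'$ and the direction of $\theta_r'-\theta_r$ converge. The two limits coincide by injectivity. The limiting direction is then orthogonal to all gradients $h(x,\cdot)$ at this limit, which is impossible. Hence $z_1,\ldots,z_r$ determine the parameter for some $r$.

\subsection{Proof of main results}

\noindent{\bf Proof of Theorem \ref{lower}:}
The set $\Theta_0$ is a countable union of small closed balls $B\subset\Theta_0$. Fix one of them, let $\theta$ be uniformly distributed on $B$, and write $\bar\E$ for expectation under the joint law of $\theta$, $U$ and the errors. By Fubini's theorem it suffices to prove the bound almost surely under this law on the event $\mathcal E=\{\Eff(\xi_n,\theta)\to1\}$. On $\mathcal E$ every weak limit point of $(\xi_n)$ belongs to $\Xi_\theta$, so that $I_n/n\to M_\theta$.

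Let $\mathcal G_n=\sigma(U,Y_1,\ldots,Y_n)$ and let $\Pi_n$ be the posterior distribution given $\mathcal G_n$. Its density at $\vartheta\in B$ is proportional to $\exp\Lambda_n(\vartheta-\theta)$.

\medskip\noindent{\bf (1)} {\it The posterior.} The statements in this step hold almost surely on $\mathcal E$. If $B$ is small enough, \eqref{lik} gives
$$\Lambda_n(u)\le|u||S_n|-cn|u|^2$$
for all large $n$ and all $\theta+u\in B$. Hence $\Lambda_n(u)\le-cn^{1/5}$ for $|u|>n^{-2/5}$. Uniformly for $|u|\le n^{-2/5}$ we have
$$\Lambda_n(u)=\tfrac12S_n^TI_n^{-1}S_n-\tfrac12(u-I_n^{-1}S_n)^TI_n(u-I_n^{-1}S_n)+o(1).$$
Put $\bar\theta_n=\theta+I_n^{-1}S_n$. Note that $\bar\theta_n-\theta=o(n^{-2/5})$ and that $\theta$ lies in the interior of $B$. It follows that the law of $\sqrt n(\vartheta-\bar\theta_n)$ under $\Pi_n$ converges to $\mathcal N(0,M_\theta^{-1})$ in total variation, together with its second moments. In particular, for all large $n$,
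\begin{equation}\label{postvar}
n\tr{\rm Cov}(\Pi_n)\le C_0:=1+\max_{\vartheta\in B}\tr M_\vartheta^{-1}.
\end{equation}

\noindent{\bf (2)} {\it The conditional cost of one observation.} Let $b(x,\theta)=\frac12\tr(M_\theta^{-1}H(x,\theta))$. Write $\E_Z$ for integration over $Z\sim\mathcal N(0,M_\theta^{-1})$ with everything else fixed. Given $\delta>0$, choose $\rho$ such that
$$\tfrac12\E_Z\big[Z^TH(x,\theta)Z\,1\{|Z|\le\rho\}\big]\ge b(x,\theta)-\delta\qquad\mbox{for all }x\in\X,\ \theta\in B,$$
and then $K\ge\rho^2\max_{\X\times B}|H|$. Define
$$G_k(\vartheta)=\min\{K,\ t(k)\,g(X_k,\vartheta)\},\qquad\bar G_k=\int G_k\,d\Pi_{t(k)}.$$
Since $X_k$ is $\mathcal G_{t(k)}$-measurable, $\bar G_k=\bar\E[G_k(\theta)\mid\mathcal G_{t(k)}]$.

On $\mathcal E$ we have $\bar\theta_t\to\theta$. Thus, as $t\to\infty$, uniformly in $x\in\X$ and $|z|\le\rho$,
\begin{eqnarray*}
t\,g(x,\bar\theta_t+z/\sqrt t)+t\,g(x,\bar\theta_t-z/\sqrt t)&=&2t\,g(x,\bar\theta_t)+z^TH(x,\theta)z+o(1)\\
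&\ge& z^TH(x,\theta)z+o(1).
\end{eqnarray*}
For $a,a'\ge0$ we have $\min(K,a)+\min(K,a')\ge\min(K,a+a')$. Step (1) and the symmetry of the normal distribution now give
\begin{equation}\label{onestep}
\bar G_k\ge b(X_k,\theta)-\delta-o(1)\qquad\mbox{almost surely on }\mathcal E.
\end{equation}

\noindent{\bf (3)} {\it A law of large numbers.} The same $\theta$ enters all terms $G_k(\theta)$, so these do not form a martingale difference sequence after centering. We show instead that distant terms are almost uncorrelated, as in proofs of the almost sure central limit theorem [see Lacey and Philipp (1990)].

The function $g(x,\cdot)$ is nonnegative and has bounded derivatives up to order two in a neighborhood of $B$, uniformly in $x$. Hence $0\le g+v^T\nabla_\theta g+C|v|^2$ on $B$ for small $v$. Taking $v=-\nabla_\theta g/(2C)$ with $C$ large gives $|\nabla_\theta g|^2\le4Cg$. Therefore $G_k$ is Lipschitz on $B$ with constant $C\sqrt{Kt(k)}$.

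Let $\chi_k$ be the indicator of the event that \eqref{postvar} holds for $n=t(k)$, and put $V_k=\chi_k(G_k(\theta)-\bar G_k)$. Let $k\le l$ and condition on $\mathcal G_{t(l)}$. Then $X_k$, $\chi_k$, $\bar G_k$ and $\chi_l$ are fixed, while $V_l$ has mean zero and $|V_l|\le K\chi_l$. Consequently
$$\big|\bar\E[V_kV_l\mid\mathcal G_{t(l)}]\big|\le K\chi_l\,{\rm Var}\big(G_k(\theta)\mid\mathcal G_{t(l)}\big)^{1/2}\le C\sqrt{t(k)/t(l)},$$
and
$$\bar\E\Big(\sum_{k\le n}\frac{V_k}{t(k)}\Big)^2\le C\sum_{k\le l\le n}k^{-1/2}l^{-3/2}\le C\log n.$$
By Chebyshev's inequality and the Borel--Cantelli lemma, the sum is $o(\log n)$ almost surely along $n_j=\lfloor e^{j^2}\rfloor$. Between $n_j$ and $n_{j+1}$ it changes by at most $O(j)=o(\log n_j)$. Hence it is $o(\log n)$ along all integers.

\medskip\noindent{\bf (4)} {\it Conclusion.} On $\mathcal E$ we have $\chi_k=1$ for all large $k$. Step (3) and \eqref{onestep} yield
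$$R_n\ge\sum_{k\le n}\frac{G_k(\theta)}{t(k)}\ge\sum_{k\le n}\frac{b(X_k,\theta)-\delta}{t(k)}-o(\log n).$$
All limit points of $(\xi_n)$ are optimal, so $\liminf_n\int b(x,\theta)\xi_n(dx)\ge\kappa(\theta)$. Now apply \eqref{cesaro}, let $\delta\to0$ along a sequence, and use \eqref{decomp}. Outside $\mathcal E$ we have $\limsup_n\ell_n/n>0$, which gives the last assertion.

\pf{Theorem \ref{upper}}
All asymptotic statements hold almost surely. Write $M=M_\theta$ and $e_n=\hat\theta_n-\theta$, and let $\mathcal F_n=\sigma(X_1,Y_1,\ldots,X_n,Y_n)$.

\medskip\noindent{\bf (1)} {\it The estimator.} By the law of the iterated logarithm, the pilot means are eventually within $f_n^{-1/3}/2$ of their expectations. Then $\Theta_n$ contains a ball of radius $cf_n^{-1/3}$ around $\theta$. Since the pilot points determine the parameter and $\Theta$ is compact, the sets $\Theta_n$ shrink to $\theta$. Thus $e_n\to0$.

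The map $\theta'\mapsto M(\xi,\theta')$ is Lipschitz uniformly in $\xi$, and $\theta$ is regular. Hence, for all $\theta'\in\Theta$,
$$|M(\xi^\star_{\theta'},\theta)-M|\le|M(\xi^\star_{\theta'},\theta)-M(\xi^\star_{\theta'},\theta')|+|M_{\theta'}-M|\le C|\theta'-\theta|.$$
The martingale $T_n=\sum_{k\le n}(h_kh_k^T-\E_\theta[h_kh_k^T\mid\mathcal F_{k-1}])$ has bounded increments, and
\begin{equation}\label{info}
|I_n-nM|\le|T_n|+C\sum_{k\le n}|e_{t(k)}|+C(1+f_n).
\end{equation}
In particular $I_n/n\to M$. As $\Lambda_n(e_n)\ge0$, expansion \eqref{lik} gives $|e_n|\le C|S_n|/n$ for large $n$. So $\hat\theta_n$ is eventually an interior point of $\Theta_n$, and $\nabla\Lambda_n(e_n)=0$. Returning to \eqref{info} we find $|I_n-nM|=O(\sqrt{n\log\log n})$. Now \eqref{score} and \eqref{decomp} give
\begin{equation}\label{linear}
e_n=M^{-1}S_n/n+O(n^{-1}\log\log n),\qquad\ell_n=R_n+O(\log\log n).
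\end{equation}

\noindent{\bf (2)} {\it The cost of a wrong estimate.} Let $\theta'$ be close to $\theta$ and let $x$ be a support point of $\xi^\star_{\theta'}$. Then $g(x,\cdot)$ attains its minimum $0$ at $\theta'$. Expanding around $\theta'$ and using the continuity of the selection, we get
\begin{equation}\label{gbar}
\bar g(\theta'):=\int g(x,\theta)\,\xi^\star_{\theta'}(dx)=\tfrac12(\theta'-\theta)^T\bar H(\theta'-\theta)+o(|\theta'-\theta|^2).
\end{equation}
Here $\bar H=\int H(x,\theta)\xi^\star_\theta(dx)$ satisfies $\frac12\tr(M^{-1}\bar H)=\kappa(\theta)$.

Outside the pilot indices, $g(X_k,\theta)$ has conditional mean $\bar g(\hat\theta_{t(k)})=O(k^{-1}\log\log k)$ given $\mathcal F_{k-1}$. Since $0\le g\le1$, this also bounds the conditional variance. There are $o(\log n)$ pilot indices up to time $n$, so (M2) gives
\begin{equation}\label{comp}
R_n=\sum_{k\le n}\bar g(\hat\theta_{t(k)})+o(\log n).
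\end{equation}

\noindent{\bf (3)} {\it A quadratic strong law.} Fix $v\in\R^m$. The sequence $Z_k=(v^TS_k)^2-v^TI_kv$ is a martingale with $Z_k=O(k\log\log k)$, and its $k$th increment has conditional variance $O(k\log\log k)$. The weights $c_k=\sum_{i:\,t(i)\ge k}t(i)^{-2}$ are deterministic and of order $1/k$. By (M2),
$$\sum_{i>t_1}\frac{Z_{\min(t(i),n)}}{t(i)^2}=\sum_{k\le n}c_k(Z_k-Z_{k-1})=o(\log n).$$
The terms with $i>n$ contribute $O(\log\log n)$. Since $v$ is arbitrary, \eqref{harm} gives
$$\frac1{\log n}\sum_{k\le n}\frac{S_{t(k)}S_{t(k)}^T}{t(k)^2}\to\gamma M.$$
By \eqref{linear} it follows that $(\log n)^{-1}\sum_{k\le n}e_{t(k)}e_{t(k)}^T\to\gamma M^{-1}$. Together with \eqref{linear}, \eqref{gbar} and \eqref{comp}, this proves the theorem.

\pf{Corollary \ref{kor}}
We use the following properties of $\R_{\rm an,exp}$ [see van den Dries and Miller (1996), Sections 2 and 4]. Sets obtained from definable sets by first-order formulas are definable, and definable sets are Borel. A definable family of nonempty sets has a definable selection. A definable map on a subset of $\R^m$ is twice continuously differentiable on an open set which covers its domain up to a Lebesgue null set.

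By Carath\'eodory's theorem, the information matrix of a design and the integral of one further continuous function can be reproduced by a design with at most $m(m+1)/2+2$ atoms. Such designs are parametrized by their points and weights. Hence $\theta\mapsto M_\theta$ is definable, and $\Theta_0$ is a definable set of full measure in $\Theta$. Choose points and weights definably, such that the design attains the minimum in \eqref{kappa} for $\theta\in\Theta_0$ and belongs to $\Xi_\theta$ otherwise. They are continuous outside a null set, so the selection is economical almost everywhere. Theorems \ref{lower} and \ref{upper} give the remaining assertions.

\pf{Theorem \ref{mean}}
We keep the notation of the proof of Theorem \ref{upper}. We call a sequence of events negligible if their probabilities are $O(n^{-a})$ for every $a$. The bounds in steps (1) and (2) are uniform for $\theta$ in compact subsets of $\Theta_0$ and hold for any selection.

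\medskip\noindent{\bf (1)} {\it A preliminary rate.} There are $c,\rho>0$ such that
\begin{equation}\label{sep}
\int\{\eta(x,\theta')-\eta(x,\theta)\}^2\xi(dx)\ge c|\theta'-\theta|^2
\end{equation}
whenever $\xi$ is optimal for a parameter within distance $\rho$ of $\theta$ or of $\theta'$. Indeed, by symmetry it suffices to consider parameters near $\theta$. If the claim were false, compactness would give a limit $(\theta,\theta',\xi)$ with $\xi\in\Xi_\theta$. For $\theta'\ne\theta$ it would violate \eqref{ident}, and for $\theta'=\theta$ the matrix $M(\xi,\theta)$ would be singular.

Define
$$\Gamma_k(\theta')=\sum_{i\le k}\E_\theta\big[\{\eta(X_i,\theta')-\eta(X_i,\theta)\}^2\mid\mathcal F_{i-1}\big].$$
For fixed $\theta'$, the sequence $\Lambda_k(\theta'-\theta)+\frac12\Gamma_k(\theta')$ is a martingale with sub-Gaussian increments. It exceeds $n^{2/3}/4$ for some $k\le n$ with probability at most $\exp(-cn^{1/3})$. It is also Lipschitz in $\theta'$ with constant $CA_n$. Use a $1/n$-net of $\Theta$ and the inequality $\Lambda_k(e_k)\ge0$. This shows that, outside a negligible event,
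\begin{equation}\label{fit}
\Gamma_k(\hat\theta_k)\le n^{2/3}\qquad\mbox{for all }t_1\le k\le n.
\end{equation}

Assume \eqref{fit}, and consider the stages after the first among the first $n$ observations. Call a stage good if the estimate used for it is within $\rho$ of $\theta$, and bad otherwise. Partition $\Theta$ into $\nu$ cells of diameter at most $\rho$. For each cell, call the last bad stage with estimate in this cell exceptional. Apply \eqref{fit} at the beginning of this stage. By \eqref{sep}, the earlier bad stages of the cell contain at most $n^{2/3}/(c\rho^2)$ observations.

There are at most $\nu$ exceptional stages, and each multiplies the current sample size by at most $\bar q$. By induction over the stages, at least $\bar q^{-\nu}n$ of the first $n$ observations lie outside them. Hence, for large $n$, at least $\bar q^{-\nu}n/2$ observations belong to good stages. By \eqref{sep} and \eqref{fit} with $k=n$, we obtain $|e_n|\le Cn^{-1/6}$ outside a negligible event.

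In particular $e_n\to0$ almost surely. The almost sure assertion now follows from the proof of Theorem \ref{upper}.

\medskip\noindent{\bf (2)} {\it Moments.} Write $\|\cdot\|_a$ for the $L^a$-norm, with $a<\infty$ arbitrary. Step (1) and \eqref{info} give $\|I_n/n-M\|_a=O(n^{-1/6})$. Outside a negligible event we therefore have $|e_n|\le C|S_n|/n$ by \eqref{lik}, and $\nabla\Lambda_n(e_n)=0$. Using \eqref{info} and \eqref{score} we obtain, in this order,
\begin{equation}\label{moments}
\|e_n\|_a=O(n^{-1/2}),\qquad\|I_n-nM\|_a=O(n^{1/2}),\qquad\|e_n-M^{-1}S_n/n\|_a=O(n^{-1}).
\end{equation}
By \eqref{decomp}, $\E_\theta\ell_n=\E_\theta R_n+O(1)$. The Taylor expansion leading to \eqref{gbar} gives $\bar g(\theta')\le C|\theta'-\theta|^2$ for any selection. Hence
\begin{equation}\label{ER}
\E_\theta R_n=\sum_{k\le n}\E_\theta\,\bar g(\hat\theta_{t(k)})+O(1)\le C\log n.
\end{equation}

\noindent{\bf (3)} {\it The constant.} Since $\E_\theta S_nS_n^T=\E_\theta I_n$, \eqref{moments} implies $n\E_\theta e_ne_n^T\to M^{-1}$, and $n|e_n|^2$ is uniformly integrable. If the selection is economical at $\theta$, then \eqref{gbar} gives $n\E_\theta\bar g(\hat\theta_n)\to\kappa(\theta)$. The expansion of $\E_\theta\ell_n$ follows from \eqref{harm} and \eqref{ER}.

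Finally let $\X$ be finite. By continuity, the zeros of $g(\cdot,\theta')$ are zeros of $g(\cdot,\theta)$ when $\theta'$ is near $\theta$. So $\bar g$ vanishes near $\theta$, and the sum in \eqref{ER} is bounded by step (1).

\pf{Theorem \ref{risk}}
We use the integration by parts behind the van Trees inequality [see Gill and Levit (1995)], but keep the remainder. Let $\bar\E$ refer to the prior $\pi$, and assume that the Bayes risk is finite. The matrix $F_\theta=M_\theta N_\theta$ has trace one. Let $\zeta(\theta)$ be the vector with components $\pi^{-1}\sum_j\partial_j(\pi F_{ij})$, so that $\bar\E|\zeta|^2<\infty$. As $S_n$ is the score, integration by parts in $\theta$ for fixed data gives
$$\bar\E\big[(\tilde\theta_n-\theta)^T(F_\theta S_n+\zeta)\big]=\bar\E\tr F_\theta=1.$$
Put $V=Q_\theta^{-1}(F_\theta S_n+\zeta)=M_\theta^{-1}S_n+Q_\theta^{-1}\zeta$ and $c_\pi=\bar\E\,\zeta^TQ_\theta^{-1}\zeta$. Since $\E_\theta S_n=0$,
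$$\bar\E\,V^TQ_\theta V=\bar\E\tr(N_\theta I_n)+c_\pi=n-\bar\E R_n+c_\pi.$$
Expanding the square, we obtain the identity
$$\bar\E L(\tilde\theta_n,\theta)=\frac1n+\frac{\bar\E R_n-c_\pi}{n^2}+\bar\E\Big(\tilde\theta_n-\theta-\frac Vn\Big)^TQ_\theta\Big(\tilde\theta_n-\theta-\frac Vn\Big).$$
The last term is nonnegative, so the lower bound follows from Theorem \ref{lower} and Fatou's lemma. For the pure plug-in rule and $\tilde\theta_n=\hat\theta_n$, the last term is $O(n^{-2})$ by \eqref{moments}. Moreover, $\bar\E R_n/\log n\to\gamma\int\kappa\pi$ by Theorem \ref{mean}, the bound \eqref{ER} and dominated convergence.

\pf{Lemma \ref{lemI}}
Definability is clear. For $\tau\ne\tau'$ the ratio $f'(d/\tau)/f'(d/\tau')$ is strictly monotone in $d$. By Rolle's theorem, the mean responses at three doses of group $i$ determine $(\alpha,\beta_i,\tau_i)$. In particular the model is identifiable. If $\alpha$ is known, two positive doses suffice, and if $\beta_i$ is also known, one positive dose determines $\tau_i$.

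Put $a(y)=yf'(y)$, which is positive for $y>0$. In the three models the ratio $f/a$ equals $1+y$, $(1+1/y)\log(1+y)$ and $(1-e^{-y})/y$, and is strictly monotone. Since $f(0)=a(0)=0$, the functions $1,f,a$ are linearly independent, and the gradients span $\R^m$. It remains to prove \eqref{ident}.

With a common location parameter, a nonsingular design has at least two positive doses in each group and at least three doses in some group. It therefore identifies $\theta$.

With common location and scale we have $m=J+2$, and a nonsingular design has a positive dose in each group. It identifies $\theta$ if some group has three doses. It also does so if it uses placebo, because then some group must have two positive doses. So it suffices to show that a design without placebo and with at most two doses per group is not $D$-optimal.

Suppose that such a design $\xi$ is optimal. After rescaling the coordinates, the gradient at $y=d/\tau_i$ in group $i$ is $(a(y)/\sigma_i)(z(y),\mathbf e_i)$. Here $z=(z_1,z_2)=(1/a,f/a)$ and $\mathbf e_i$ is the $i$th unit vector of $\R^J$. Give each support point the weight $\omega=\xi(\{x\})a^2/\sigma_i^2$. Let $\Omega_i$ be the total weight in group $i$ and $\bar z^{(i)}$ the weighted mean of $z$ there. Let $K$ be the inverse of the Schur complement
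$$\Sigma=\sum_i\ \sum_{{\rm group}\ i}\omega\,(z-\bar z^{(i)})(z-\bar z^{(i)})^T,$$
and write $|v|_K^2=v^TKv$. By block inversion, $h^TM^{-1}h$ equals $K_{11}/\sigma_i^2$ at placebo and
$$\big(\Omega_i^{-1}+|z-\bar z^{(i)}|^2_K\big)\big/(\sigma_i^2z_1^2)$$
at a positive dose of group $i$. At the support points this value is $m$.

Consider a group with two points $z,z'$. Since $\bar z^{(i)}$ lies strictly between them, subtracting the two equations gives $m\sigma_i^2|z_1^2-z_1'^2|<|z-z'|_K^2$. Define
$$s_i=\frac{z_1-z_1'}{z_2-z_2'},\qquad\psi_i=|s_i|\,\frac{z_1+z_1'}{|z_2-z_2'|}\ge s_i^2 .$$
The matrix $\Sigma$ is a positive combination of the matrices $(s_i,1)^T(s_i,1)$. Let $\bar s$ and $V>0$ be the corresponding weighted mean and variance of the $s_i$. Then $|(s,1)|_K^2=K_{11}\{(s-\bar s)^2+V\}$, so that
$$K_{11}\{(s_i-\bar s)^2+V\}>m\sigma_1^2\psi_i .$$
Add these inequalities for the smallest slope $s_-$ and the largest slope $s_+$. Since $V\le(s_+-\bar s)(\bar s-s_-)$, we get
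$$K_{11}(s_+-s_-)^2>m\sigma_1^2(\psi_-+\psi_+).$$

We claim that $\psi_-+\psi_+\ge(s_+-s_-)^2$. This is clear if $s_-s_+\ge0$. That case covers the linear-in-log and the exponential model, in which $z_1$ and $z_2$ are both monotone. In the Emax model $z=(2+y+1/y,\,1+y)$. Hence $s_i=1-1/(yy')<1$ and
$$z_1+z_1'\ge(y+y')\big(1+1/(yy')\big)\ge|z_2-z_2'|(2-s_i).$$
If $s_-<0<s_+$, this gives $\psi_-\ge s_-^2+2|s_-|\ge s_-^2+2|s_-|s_+$, and the claim follows. Thus $K_{11}>m\sigma_1^2$, and placebo in the first group violates the equivalence theorem.

\pf{Theorem \ref{emaxthm}}
Let $\xi$ have equal weights at $m$ points $x_j$ with linearly independent gradients. If $v=\sum_jc_jh(x_j,\theta)$, then
\begin{equation}\label{sat}
v^TM^{-1}(\xi,\theta)v=m\sum_jc_j^2.
\end{equation}
In group $i$ we use the coordinates
\begin{equation}\label{coord}
z=\log\frac d{D_i-d},\qquad\lambda_i=\log\frac{\tau_i}{D_i+\tau_i},\qquad s=\tanh\frac{z-\lambda_i}2 .
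\end{equation}
The mean response is $\mu_i(d)=\alpha+\Delta_i(1+s)/2$, and the doses $0,x_i^\star,D_i$ correspond to $s=-1,0,1$. The gradient of $\mu_i(d)$ is a quadratic polynomial in $s$. It is therefore obtained from its values at these three doses with the Lagrange coefficients $s(s-1)/2$, $1-s^2$ and $s(s+1)/2$.

\medskip\noindent{\bf (1)} Take the design of Feller et al.\ (2016, Corollary 4.4), with equal weights at placebo in the first group and at all $x_i^\star$ and $D_i$. By \eqref{sat}, the function $1-h^TM^{-1}h/m$ in group $i$ equals
\begin{equation}\label{gemax}
g=\tfrac32s^2(1-s^2)+\tfrac14(1-r_i)s^2(1-s)^2=\tfrac14(7-r_i)s^2+O(s^3).
\end{equation}
This is nonnegative, so the design is optimal and $\theta$ is regular. The zeros of \eqref{gemax} show that all optimal designs agree with this one, apart from the division of the placebo weight among groups of minimal variance.

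At the boundary support points $H=0$, and at $x_i^\star$ we have $\frac12H=\frac14(7-r_i)\nabla_\theta s\,\nabla_\theta s^T$. From $s=\{2\mu_i(d)-\mu_i(0)-\mu_i(D_i)\}/\Delta_i$ and \eqref{sat} we obtain, at $d=x_i^\star$,
$$\nabla_\theta s^TM_\theta^{-1}\nabla_\theta s=m(5\sigma_i^2+\sigma_1^2)/\Delta_i^2.$$
Multiplying by the weight $1/m$ and summing over the groups gives the formula.

\medskip\noindent{\bf (2)} The first group is treated as in (1) and contributes $9\sigma^2/\Delta_1^2=9\sigma^2(1+\bar\tau)^2/\beta^2$. Extrapolating its quadratic polynomial to $d=\infty$, that is, to $s=1+2\bar\tau$, gives
$$\nabla(\alpha+\beta)=c_0\nabla\mu_1(0)+c_1\nabla\mu_1(x_1^\star)+c_2\nabla\mu_1(D_1),$$
where $c_0=\bar\tau(1+2\bar\tau)$, $c_1=-4\bar\tau(1+\bar\tau)$ and $c_2=(1+\bar\tau)(1+2\bar\tau)$. Here and below, gradients are taken at fixed doses. Note that $(c_0-1)^2+c_1^2+c_2^2=B$.

In the second group put $v=(d-\tau_2)/(d+\tau_2)$. The gradient of $\mu_2(d)$ is quadratic in $v$, with values $\nabla\alpha$, $\nabla\mu_2(\tau_2)$ and $\nabla(\alpha+\beta)$ at $v=-1,0,1$. By \eqref{sat}, $1-h^TM^{-1}h/4=v^2P(v)$, where
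$$P(v)=2-v^2-\tfrac14\big[\{v-1+c_0(v+1)\}^2+(c_1^2+c_2^2)(v+1)^2\big].$$
The polynomial $P$ is concave, vanishes at $-1$, and is positive at the highest dose by assumption. Hence it is positive in between. So designs of this form are optimal in a neighborhood of $\theta$, and unique apart from the division of the placebo weight.

From $v=\{2\mu_2(d)-\alpha-(\alpha+\beta)\}/\beta$ we see as in (1) that the dose $\tau_2$ contributes
$$P(0)\,\{4+(1+c_0)^2+c_1^2+c_2^2\}\,\sigma^2/\beta^2=(2-B/4)(4+B+4c_0)\,\sigma^2/\beta^2 .$$

\pf{Theorem \ref{fixed}}
We use the parameters $(\alpha,\Delta_i,\lambda_i)$ and the coordinates \eqref{coord}. Put $v_i=16\sigma_i^2/\Delta_i^2$. An observation in group $i$ has Fisher information $(1-s^2)^2/v_i$ for $\lambda_i$, and observations in other groups have none. By \eqref{gemax},
\begin{equation}\label{gz}
g=\tfrac1{16}(7-r_i)(z-\lambda_i)^2+O(|z-\lambda_i|^3).
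\end{equation}

\noindent{\bf (1)} {\it Lower bound.} Keep $\alpha$ and the $\Delta_i$ fixed, and let $\lambda_i^0$ be the value of $\lambda_i$ at $\theta$. Give the $\lambda_i$ independent smooth priors with finite Fisher information on $[\lambda_i^0-\delta,\lambda_i^0+\delta]$. We may assume that the Bayes loss satisfies $\bar\E\ell_n\le C\log n$.

Fix $i$, and call an observation central if it lies in group $i$ and $|z-\lambda_i^0|\le2\delta$. By \eqref{gemax}, the information for $\lambda_i$ in any other observation is at most $C_\delta\,g$. Let $\hat z_j$ be the value of $z$ at the $j$th central observation, and $\hat z_j=\lambda_i^0$ if there is none. It is a function of the data up to a bounded stopping time. The average Fisher information for $\lambda_i$ in these data is at most $j/v_i+C_\delta\bar\E R_n$. The van Trees inequality bounds the Bayes risk from below by the reciprocal of the sum of this information and that of the prior. Hence
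$$\bar\E(\hat z_j-\lambda_i)^2\ge(j/v_i+C_\delta\log n)^{-1}.$$

Every optimal design puts mass $1/m$ at $z=\lambda_i$. By compactness, $\ell_n\ge cn$ if $n$ is large and there are fewer than $n/\log n$ central observations. By Markov's inequality this event has probability $O(n^{-1}\log n)$. Summing over $j\le n/\log n$ we therefore get
$$\bar\E\sum_{\rm central}(z-\lambda_i)^2\ge(v_i+o(1))\log n .$$
Now use \eqref{gz} and \eqref{decomp}, sum over $i$, and let $\delta\to0$.

\medskip\noindent{\bf (2)} {\it Upper bound.} Take $\lfloor n/m\rfloor$ observations at placebo in the first group and at each $D_i$. Estimate $\alpha$ and $\Delta_i$ from the sample means, and divide the remaining observations evenly among the groups. In group $i$ we use stochastic approximation, as in Lai and Robbins (1979). Fix a compact interval containing all possible values of $\lambda_i$ in its interior. If $y_j$ is the unstandardized response at $z_j$, let $z_{j+1}$ be the projection onto this interval of
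$$z_j-\frac4{j\hat\Delta_i}\big(y_j-\hat\alpha-\hat\Delta_i/2\big).$$

Let $\nu=|\hat\alpha-\alpha|+\sum_i|\hat\Delta_i-\Delta_i|$. Then $\E\nu^2=O(1/n)$, and the event $\nu>n^{-1/3}$ is negligible. Condition on the first part of the experiment, outside this event. The conditional mean of the correction is $F(z_j)/j$, where $F'\ge c$ on the interval for some $c\in(0,1)$. The function $F$ has a zero $\lambda'=\lambda_i+O(\nu)$ with $F'(\lambda')=1+O(\nu)$. The noise in the correction has variance $(v_i+O(\nu))/j^2$. For $u_j=z_j-\lambda'$ and integers $a\ge1$ we obtain
$$\E u_{j+1}^{2a}\le(1-2ac/j)\E u_j^{2a}+Cj^{-2}\E u_j^{2a-2}+Cj^{-2a}.$$

We use the following lemma of Chung (1954). If $b_{j+1}\le(1-A/j)b_j+A'j^{-1-b}$ for large $j$, where $A>b>0$, then $\limsup_jj^bb_j\le A'/(A-b)$. By induction on $a$ it gives $\E u_j^{2a}=O(j^{-ac})$. Hence $P(|u_j|>\delta)=O(j^{-2})$ for every $\delta>0$. Consequently, for every $\delta>0$ and all large $j$ and $n$,
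$$\E u_{j+1}^2\le\{1-(2-\delta)/j\}\E u_j^2+(v_i+\delta)/j^2 .$$
The same lemma now gives $j\E u_j^2\le v_i+o(1)$. All these bounds are uniform on $\Theta$.

Since $n\E\nu^2$ is bounded, \eqref{gz} yields $\E_\theta R_n\le(\kappa_0(\theta)+o(1))\log n$. Finally, $|I_n-nM_\theta|$ is at most a constant times $1+\sum_i\sum_j|z_j-\lambda_i|$, whose $L^2$-norm is $O(\sqrt n)$. By \eqref{decomp}, $\E_\theta\ell_n=\E_\theta R_n+O(1)$, which completes the proof.

\end{document}
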